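\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}

\def\PG{\mathrm{PG}}
\def\AG{\mathrm{AG}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\L{\mathcal{L}}
\def\E{\mathbf{E}}
\def\m{\mathfrak{m}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{A set of $p^h$ points in $\AG(2,p^h)$, missing a positive proportion of the directions, is piecewise linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study R\'edei's direction problem beyond the classical range of $q/2$ directions. We show that a set of $q=p^h$ points in $\AG(2,q)$, determining at most $(1-\eps)q$ directions, is covered by a bounded number of $\F_p$-linear sets, if the prime $p$ is large in terms of $h$ and $\eps$. For $q=p$ we classify these sets: they are the graphs of cyclotomic mappings of bounded index. As a corollary, for large $p$, the only numbers of directions below $(7/9-\eps)p$ that can occur are $1$, $(p+3)/2$, $(2p+4)/3$ and $(3p+5)/4$.
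\end{abstract}

\section{Introduction}

Throughout, $q=p^h$ with $p$ prime, and $U$ is a set of $q$ points of $\AG(2,q)=\F_q^2$. A direction is {\em determined} by $U$ if some line with that direction contains two points of $U$. We write $N(U)$ for the number of determined directions. If $U$ is the graph of a function $f$, then the slope $m$ is not determined precisely when $f(x)-mx$ permutes $\F_q$. If $N(U)\leq q$, then $U$ and its determined directions form a blocking set of {\em R\'edei type} in $\PG(2,q)$.

We call $U$ {\em linear} if it is an $h$-dimensional affine $\F_p$-subspace of $\F_q^2$. We call $U$ {\em cyclotomic of index $d$} if it is the graph of a function $f$ such that $f(0)=0$ and $f(x)/x$ is constant on each coset of the subgroup of index $d$ in $\F_q^*$. Cyclotomic sets lying on two lines are due to Megyesi (see \cite{redei}); for constructions on more lines, see \cite{HM}.

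The {\em direction problem} of R\'edei \cite{redei} asks for the possible values of $N(U)$, and for the sets attaining them. As far as we know, the answer was available only in the following ranges.
\begin{itemize}
\item $N(U)<(q+3)/2$: the set is linear (for $q=p$, see \cite{redei}; in general, see \cite{BBBSS,ball}, with a last case in characteristic $2$ in \cite{lastcase}).
\item $q=p$ and $N(U)=(p+3)/2$: the set is equivalent to the graph of $x^{(p+1)/2}$ (see \cite{LS}).
\item $q=p$ and $N(U)\leq 2(p-1)/3$: there are no further examples (see \cite{gacs}).
\item $q=p^2$ and $N(U)<(p^2+p)/2+1$: the only non-linear example is the graph of $x^{(q+1)/2}$ (see \cite{PSW,GLS}).
\end{itemize}
For $q=p$, Ball and G\'acs \cite{BG} conjectured that a set which misses many directions lies on a curve of low degree. The recent work of Sziklai \cite{linearity} on the linearity conjecture concerns small blocking sets, and so corresponds to the first range above.

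In this paper we treat all sets that miss a positive proportion of the directions.

\begin{mtheorem}
For every $h\geq1$ and $\eps>0$ there is a constant $C$ with the following property. Let $p>C$ be prime, $q=p^h$, and let $U$ be a set of $q$ points of $\AG(2,q)$ with $N(U)\leq(1-\eps)q$.
\begin{itemize}
\item[(i)] $U$ is covered by at most $C$ linear sets, each containing at least $q/C$ points of $U$.
\item[(ii)] If $h=1$, then $U$ is affinely equivalent to a cyclotomic set of index at most $C$.
\end{itemize}
\end{mtheorem}

Conversely, cyclotomic sets of bounded index miss a positive proportion of the directions. So (ii) solves the direction problem for large primes in the whole range $N(U)\leq(1-\eps)p$; the first numerical values are given in Corollary \ref{spectrum}. We do not compute $C$. For $h>1$, we do not describe how $U$ is distributed over the linear sets.

We take a count of short secants from Sziklai and Van de Voorde \cite{SV}, who proved that certain small blocking sets are linear. They reduce the field, use the many short secants through a point to find a linear set containing almost all points, and then show that no exceptional points remain. Our blocking set is not small, so we first cut it into parts which lie in small blocking sets. The short secants of these enter in Lemma \ref{orderone}, and the exceptional points are removed by Lemma \ref{key}.

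We also borrow the following ideas. Power sums as in Lemma \ref{sums} are the starting point of \cite{LS,gacs,BG}. Taking $p$-th roots of polynomials, as in Lemmas \ref{gradients} and \ref{key}, comes from the theory of test ideals \cite{BMS}. The dimension counts in Lemma \ref{tangents} are of the kind used in \cite{OT}. Lemma \ref{ordertwo} combines the monodromy of linear sections \cite{BH,entin} with the Cauchy--Schwarz inequality, in the manner of \cite{tao}.

We use field reduction in the following form. Let $K$ be the algebraic closure of $\F_p$. Sending $(x,y)$ to $(x_i,y_i)_{i\in\Z/h}$, where $x_i=x^{p^i}$ and $y_i=y^{p^i}$, identifies $\F_q^2$ with the set of rational (that is, $\F_p$-rational) points of a $2h$-dimensional affine space $\A$ over $\F_p$. Over $K$ we have
$$\A=\A_0\times\cdots\times\A_{h-1},$$
where $\A_i$ is the plane with coordinates $x_i,y_i$, and the Frobenius map permutes the factors cyclically. For $P\in\A$ and $I\subseteq\Z/h$, we write $P_I$ for the projection of $P$ to $\prod_{i\in I}\A_i$. Likewise, the slopes $m\in\F_q$ are the rational points of a space $\D$ with coordinates $m_i$. The lines $y=mx+b$ are the rational points of a space $\L=\prod\L_i$ with coordinates $m_i,b_i$.

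\section{The intersection of $U$ and a variety}

If the Main Theorem fails, then it fails along a sequence of sets with $p$ and $C$ tending to infinity. Hence it suffices to prove it, with some constant, for a subsequence of any sequence satisfying the following hypothesis.
\begin{itemize}
\item[] The numbers $h$ and $\eps<1/2$ are fixed, $p\to\infty$, and {\bf the set $M\subseteq\F_q$ of slopes not determined by $U$ has at least $\eps q$ elements}.
\end{itemize}
The symbols $O$ and $o$ refer to this sequence. A variety or morphism is {\em bounded} if it is described by $O(1)$ polynomials of degree $O(1)$ in $O(1)$ variables. As $p$ is large, finite extensions of bounded degree are separable and tame.

\begin{theorem}{\rm (Lang--Weil and Chebotarev, see \cite{LW,entin})}\label{count}
A bounded variety $Y$ of dimension $n$ has $O(p^n)$ rational points. If $Y$ is absolutely irreducible and defined over $\F_p$, then it has $p^n+O(p^{n-1/2})$ of them. In that case, for a bounded finite \'etale cover of $Y$ over $\F_p$, the Frobenius classes at these points are equidistributed over a coset of the geometric monodromy group, with error $O(p^{-1/2})$.
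\end{theorem}

Let $Z\subseteq\A$ be absolutely irreducible, of dimension $n$ and defined over $\F_p$. Let $r(I)$ be the dimension of its projection $Z_I$. The function $r$ is submodular and invariant under $I\mapsto I+1$. The $h$ translates of $I$ cover every index $|I|$ times, so
\begin{equation}\label{rank}
r(I)\geq n|I|/h.
\end{equation}
In particular, let $\Theta$ be an $\F_p$-subspace of dimension $n\in\{h-1,h\}$. Then $r(I)\geq|I|$ whenever $|I|\leq n$. By Rado's theorem on independent transversals,
\begin{itemize}
\item[($\ast$)] if $z_i$ is a general linear form on $\A_i$ for each $i$, then any $n$ of these forms are linearly independent on $\Theta$.
\end{itemize}

\subsection{A variety of dimension $h$ containing $U$}

\begin{lemma}\label{sums}
Let $F$ be a polynomial on $\A$ of degree at most $p-1$ in each factor, and of degree at most $\eps p-1$ in the factor $\A_{h-1}$. Then $\sum_{P\in U}F(P)=0$.
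\end{lemma}
\begin{proof}
Let $k=\sum a_ip^i$, with $0\leq a_i\leq p-1$ and $a_{h-1}\leq\eps p-1$, so that $k<\eps q$. For $m\in M$, the function $y-mx$ maps $U$ bijectively onto $\F_q$. Hence
$$\sum_{U}(y-mx)^k=\sum_U\prod_i(y_i-m^{p^i}x_i)^{a_i}$$
vanishes. This is a polynomial in $m$ of degree less than $|M|$, so it is zero. For $0\leq c_i\leq a_i$, the coefficient of $m^{\sum c_ip^i}$ is a non-zero multiple of $\sum_U\prod_i x_i^{c_i}y_i^{a_i-c_i}$. These monomials span the polynomials in question.
\end{proof}

Let $\eta>0$ be a small constant, to be fixed in Lemma \ref{key}, and put $E=\lfloor\eta p\rfloor$. For $T\subseteq\F_q^2$, let $V(T)\subseteq\A$ be the common zero set of all polynomials of degree at most $E$ which vanish on $T$. Below, $X=(X_1,\ldots,X_{2h})$ are coordinates on $\A$ defined over $\F_p$, and $\m_Y$ is the ideal of a point $Y$. For a power $Q$ of $p$, the ideal $\mathfrak{c}^{[Q]}$ is generated by the $Q$-th powers of the elements of $\mathfrak{c}$.

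\begin{lemma}\label{gradients}
There is a constant $c$, depending only on $h$, with the following property. If $T\neq\emptyset$ and $V(T)$ has dimension less than $h$ at every point of $T$, then there are $h+1$ polynomials over $\F_p$, of degree at most $cE$, which vanish on $T$ and have independent gradients at some point of $T$.
\end{lemma}
\begin{proof}
Suppose that we have $j\leq h$ such polynomials $f_1,\ldots,f_j$, of degree at most $E'$, where $E'\geq E$, with independent gradients at $P\in T$. We will find one more, of degree $O(E')$ with a constant depending only on $h$. We allow the point $P$ to change.

Let $J$ be a $j\times j$ minor of the Jacobian matrix with $J(P)\neq0$ (for $j=0$, take $J=1$). Let $T'=\{Y\in T:J(Y)\neq0\}$. The zero set $V$ of the $f_i$ is smooth of dimension $n=2h-j\geq h$ at each $Y\in T'$. Write $\ord_Y$ for the order of vanishing on $V$ at $Y$. By assumption, there is a polynomial $g$ over $\F_p$, of degree at most $E$ and vanishing on $T$, with $\ord_Pg<\infty$. Let $\mu\geq1$ be the minimum of $\ord_Yg$ over $T'$, attained at $Y_0$.

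Choose a power $Q\geq\mu$ of $p$, put $a=\lceil nQ/\mu\rceil$, and write
$$H=(f_1\cdots f_j)^{Q-1}g^a=\sum_{0\leq\alpha_i<Q}X^\alpha H_\alpha^Q.$$
Then $\deg H_\alpha\leq 2hE'$. Since the $X^\alpha$ form a basis of $\F_p[X]$ over the ring of $Q$-th powers, we have $H\in\mathfrak{c}^{[Q]}$ if and only if all $H_\alpha$ lie in $\mathfrak{c}$.

At $Y\in T'$, expand $H$ in local parameters $f_1,\ldots,f_j,u_1,\ldots,u_n$. Since $\ord_Yg^a\geq nQ$, every monomial of $H$ has an exponent at least $Q$. So $H\in\m_Y^{[Q]}$, and all $H_\alpha$ vanish on $T'$. At $Y_0$, the expansion contains a monomial $(f_1\cdots f_j)^{Q-1}u^\beta$ with $|\beta|=a\mu<(n+1)Q$. So $H\notin\mathfrak{c}^{[Q]}$ for $\mathfrak{c}=(f_1,\ldots,f_j)+\m_{Y_0}^{n+1}$. Hence, for some $\alpha$, the minimum $\nu$ of $\ord_YH_\alpha$ over $T'$ satisfies $1\leq\nu\leq n$.

Consider the $n$ derivations sending a polynomial $G$ to the Jacobian determinant of $f_1,\ldots,f_j,G$ with respect to the variables of $J$ and one further variable. They kill the $f_i$, span the tangent space of $V$ at each point of $T'$, and raise degrees by at most $jE'$. As $\nu<p$, a suitable product of $\nu-1$ of them takes $H_\alpha$ to a polynomial $G$ which vanishes on $T'$ and has order exactly $1$ at some point of $T'$. We take $f_{j+1}=JG$.
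\end{proof}

\begin{lemma}\label{key}
The constant $\eta$ can be chosen so that the following holds. If $g$ is a polynomial of bounded degree and $T=\{P\in U:g(P)\neq0\}$ is not empty, then $V(T)$ has dimension at least $h$ at some point of $T$.
\end{lemma}
\begin{proof}
Put $\eta=\eps/(4h(h+1)c)$ and $b=\lfloor\eps p/(2h)\rfloor$. Suppose that the statement fails, and take $f_1,\ldots,f_{h+1}$ and $P\in T$ from Lemma \ref{gradients}. The differentials of the $f_i$ at $P$ cut out an $\F_p$-subspace $\Theta$ of dimension $h-1$. Choose forms $z_i$ as in ($\ast$). On $\Theta$ we have $z_{h-1}=\sum_{i<h-1}c_iz_i$, with all $c_i\neq0$.

Let $\delta(X)=\prod_k(1-(X_k-P_k)^{p-1})$, where the $P_k$ are the $X$-coordinates of $P$. This polynomial is $1$ at $P$ and $0$ at all other rational points. Put
$$H(X,Y)=\delta(X)\prod_{k=1}^{h+1}f_k(X)^{p-1}\cdot z_{h-1}(X-Y)^{(h-1)b}\prod_{i<h-1}z_i(X-Y)^{p-1-b}.$$
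Write $H=\sum_{0\leq\alpha_k<p}X^\alpha H_\alpha(X^p,Y)$, and let $F(Y)=H_{(p-1,\ldots,p-1)}(Y,Y)$. If $Y$ is rational, then $X_k^p\equiv Y_k$ modulo $\m_Y^{[p]}$. So $F(Y)$ is the coefficient of $\prod_k(X_k-Y_k)^{p-1}$ in the expansion of $H(X,Y)$ at $X=Y$.

For $Y\in T\setminus\{P\}$, this expansion has order greater than $2h(p-1)$, so $F(Y)=0$. For $Y=P$, it starts in degree $2h(p-1)$. In that degree, the quotient by $\m_P^{[p]}$ is one-dimensional. Take $df_1,\ldots,df_{h+1},z_0,\ldots,z_{h-2}$ as linear coordinates. The leading form of $H$ is then congruent to the product of their $(p-1)$-th powers, multiplied by
$$\frac{((h-1)b)!}{(b!)^{h-1}}\prod_{i<h-1}c_i^b.$$
This is non-zero because $(h-1)b<p$. Hence $F(P)\neq0$.

The degree of $H$ in $X$, divided by $p$, is at most $(h+1)cE+3h$, and for large $p$ this is at most $b-\deg g$. So $gF$ has degree at most $p-1$ in each $\A_i$ with $i<h-1$, and at most $hb\leq\eps p/2$ in $\A_{h-1}$. But $\sum_U gF=g(P)F(P)\neq0$, which contradicts Lemma \ref{sums}.
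\end{proof}

\begin{lemma}\label{cover}
The set $U$ lies in a bounded variety $S$ of pure dimension $h$, defined over $\F_p$.
\end{lemma}
\begin{proof}
The polynomials of degree at most $E$ induce a space of dimension at most $q$ on $V(U)$. On a variety of dimension $n$, they induce a space of dimension at least $\binom{E+n}{n}$. So $\dim V(U)\leq h$.

Let $S$ be the union of the $h$-dimensional components of $V(U)$, and let $\Delta$ be its degree. A general projection maps $S$ onto a hypersurface of degree $\Delta$ in $K^{h+1}$. Therefore
$$q\geq\sum_{\max(0,E-\Delta+1)\leq j\leq E}\binom{j+h}{h}\geq\frac{\min(\Delta,E+1)\,E^h}{(h+1)!},$$
and $\Delta=O(1)$. So $S$ is cut out by polynomials of bounded degree. If a point of $U$ were not on $S$, we could take such a polynomial $g$ which does not vanish at that point. This contradicts Lemma \ref{key}, since $V(T)\subseteq V(U)$.
\end{proof}

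\subsection{The intersection with a piece of order at least two}

A {\em piece} is a bounded, absolutely irreducible, $h$-dimensional subvariety $Z$ of $\A$, defined over $\F_p$. Define
$$\phi_Z:Z\times\D\to\L,\qquad (P,m)\mapsto(m_i,\,y_i-m_ix_i)_i.$$
On rational points, $\phi_Z(P,m)$ is the line through $P$ with slope $m$. Applying ($\ast$) to the tangent space at a smooth rational point, we see that $\phi_Z$ is generically \'etale. We call its degree the {\em order} of $Z$.

By (\ref{rank}), $r(I)\geq|I|$ for all $I$. Call $I$ {\em tight} if equality holds. By submodularity, an intersection of tight sets is tight. So the minimal non-empty tight sets $I_1,\ldots,I_t$ partition $\Z/h$, and they are permuted cyclically by the Frobenius map. Comparing dimensions gives $Z=Z_{I_1}\times\cdots\times Z_{I_t}$. Accordingly, $\phi_Z$ is a product of $t$ maps of the same degree $d$, and the order of $Z$ is $d^t$.

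\begin{lemma}\label{tangents}
Suppose that $d\geq2$. Then the geometric monodromy group of $\phi_Z$ is $S_d^t$. Moreover, there are prime divisors $B_1,\ldots,B_t$ of $\L$ such that, for each $j$ and each piece $Z'\neq Z$:
\begin{itemize}
\item[(i)] the inertia group of $\phi_Z$ along $B_j$ is generated by a transposition in the $j$-th factor;
\item[(ii)] $\phi_{Z'}$ is finite and \'etale over the generic point of $B_j$;
\item[(iii)] every prime divisor of $Z'\times\D$ which dominates $B_j$ also dominates both $Z'$ and $\D$.
\end{itemize}
\end{lemma}
\begin{proof}
By symmetry it suffices to treat the minimal tight set $I=I_1$ containing $0$. Take independent generic lines $\ell_k\subset\A_k$, $k\neq0$, and let $\Omega$ be the algebraic closure of their field of definition. For any piece $Z'$, the points $P\in Z'$ with $P_k\in\ell_k$ for all $k\neq0$ form a curve $C(Z')$ over $\Omega$. Its components are conjugate, and their projections to $\A_0$ are curves, whose union has closure $\Gamma(Z')$. The curve $C(Z)$ is the product of a finite set and a curve $C\subseteq Z_I$. Put $\Gamma=\Gamma(Z)$.

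First we show that $C$ is irreducible. Every non-empty $J\subseteq I\setminus\{0\}$ satisfies $r(J)\geq|J|+1$. In particular, the projection to $\A_k$ has dimension $2$ for $k\in I\setminus\{0\}$. So the section of $Z_I$ by $\ell_k$ is irreducible, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{jou}. For $k\notin J$, the projection of this section to the factors in $J$ has dimension $r(J)$ if $r(J\cup\{k\})>r(J)$, and $r(J\cup\{k\})-1$ otherwise. In both cases this is at least $|J|+1$. So we can repeat the argument until only the index $0$ is left.

Next, let $P$ be a generic point of a component of $C(Z)$. Then $P$ is a generic point of $Z$ over $K$, and the slopes $m_k$, $k\neq0$, are algebraically independent over $K(P)$. Suppose that $P'\in C(Z')$ has $P'_0=P_0$, where we allow $Z'=Z$. Let $J=\{k:P'_k=P_k\}$. For $k\notin J$ we have $m_k\in K(P,P')$. Hence
$$h\geq\trdeg K(P')\geq r(J)+\trdeg\big(K(P,P')/K(P)\big)\geq r(J)+h-|J|\geq h.$$
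So $J$ is tight, whence $I\subseteq J$, and $P'$ is generic in $Z'$. This gives $P'_I=P_I$ and $Z'_I=Z_I$. Applying the Frobenius map, we get $Z'\subseteq\prod_j Z_{I_j}=Z$. We conclude that $C\to\Gamma$ is birational, so that $\Gamma$ is irreducible of degree $d$, and that $\Gamma$ is not a component of $\Gamma(Z')$ if $Z'\neq Z$.

All these plane curves have degree less than $p$, so their non-linear components are reflexive. Hence a general tangent of $\Gamma$ is a simple tangent at one point and is transversal elsewhere, and the monodromy group of a general line section of $\Gamma$ is $S_d$ (see \cite{BH}). As $\phi_Z$ is a product, its group is $S_d^t$. Let $B_1$ be the divisor of $\L$ defined by the condition that $\ell_0$ is tangent to $\Gamma$. Then (i) holds.

By biduality, a general tangent of $\Gamma$ is transversal to $\Gamma(Z')$. It also avoids any given finite set of points of the projective plane over $\Omega$. In particular, it avoids the points at infinity of $\Gamma(Z')$ and the points over which $C(Z')\to\Gamma(Z')$ is not finite and \'etale. This proves (ii). For the same reason, the generic tangent meets $C(Z')$ only in generic points of its components, and these are generic points of $Z'$ over $K$. Its slope is transcendental over $\Omega$. This proves (iii).
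\end{proof}

\begin{lemma}\label{ordertwo}
If a piece $Z$ has order at least two, then $|U\cap Z|=o(q)$.
\end{lemma}
\begin{proof}
Let $\rho\geq1/3$ be the proportion of elements of $S_d$ without fixed points. For $P\in\F_q^2$ and $m\in\F_q$, put $\vartheta(P,m)=1-\rho$ if the line through $P$ with slope $m$ contains no rational point of $Z$, and $\vartheta(P,m)=-\rho$ otherwise.

Outside a bounded hypersurface of $\L$, the value of $\vartheta$ depends only on the Frobenius element $\sigma$ acting on the fibre of $\phi_Z$. This fibre is a product of $t$ sets of size $d$, permuted cyclically by $\sigma$. The fixed points of $\sigma$ correspond to the fixed points of $\sigma^t$ on the first set. Hence $\vartheta$ has average zero on the Frobenius coset of $S_d^t$.

Let $Z'\neq Z$ be a piece. We claim that, for every set $T$ of rational points of $Z'$,
\begin{equation}\label{mixing}
\sum_{P\in T}\sum_{m\in M}\vartheta(P,m)=o(q^2).
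\end{equation}
The transpositions in Lemma \ref{tangents}(i) generate $S_d^t$ as a normal subgroup. By Lemma \ref{tangents}(ii), the Galois closures of $\phi_Z$ and $\phi_{Z'}$ are therefore linearly disjoint over $K(\L)$. So the pullback of $\phi_Z$ to $Z'\times\D$ still has group $S_d^t$, with these transpositions as inertia along divisors over the $B_j$.

Pull this cover back to $Z'\times Z'\times\D\times\D$ in four ways, using the pairs $(P,m)$, $(P,m')$, $(P',m)$ and $(P',m')$. Let $B'$ be a divisor over $B_j$ in the variables $(P,m)$. By Lemma \ref{tangents}(iii), each of the other three pairs is generic on $B'$, so the other three covers are unramified along $B'$. It follows that the joint geometric monodromy group contains $S_d^t\times1\times1\times1$. By Theorem \ref{count}, the average of
$$\vartheta(P,m)\,\vartheta(P,m')\,\vartheta(P',m)\,\vartheta(P',m')$$
over all rational quadruples is $O(p^{-1/2})$. Two applications of the Cauchy--Schwarz inequality now give (\ref{mixing}).

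Every line with slope in $M$ contains exactly one point of $U$, and exactly one point of the line $x=0$. The latter is a piece of order one, so (\ref{mixing}) gives
$$\sum_{P\in U}\sum_{m\in M}\vartheta(P,m)=o(q^2).$$
The components of $S$ which are not defined over $\F_p$ contain $O(q/p)$ rational points, as these also lie on a conjugate component. The other components are pieces. So, by (\ref{mixing}), the points of $U\setminus Z$ contribute $o(q^2)$ to the sum. The points of $U\cap Z$ contribute exactly $-\rho|M||U\cap Z|$, and the lemma follows.
\end{proof}

\subsection{The intersection with a piece of order one}

A blocking set of $\PG(2,q)$ is {\em small} if it has fewer than $3(q+1)/2$ points. A {\em secant} is a line containing at least two of its points. We need two known results.

\begin{theorem}{\rm (See \cite{szonyi} and \cite[Theorem 1 and Lemma 6]{SV})}\label{short}
Let $B$ be a small minimal blocking set in $\PG(2,q)$, with $|B|=q+k$. Every line meets $B$ in $1$ mod $p$ points. If $P\in B$, and $s$ is the largest power of $p$ such that all lines through $P$ meet $B$ in $1$ mod $s$ points, then $P$ lies on at least $(q-k+1)/s$ secants.
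\end{theorem}

\begin{theorem}{\rm \cite{BBBSS,ball}}\label{few}
For odd $q$, a set of $q$ points of $\AG(2,q)$ determining fewer than $(q+3)/2$ directions is linear.
\end{theorem}

\begin{lemma}\label{orderone}
Let $Z$ be a piece of order one, such that $|U\cap Z|/q$ is bounded away from zero. Then there is a linear set containing all but $o(q)$ rational points of $Z$.
\end{lemma}
\begin{proof}
Let $\bar Z$ be the closure of $Z$ in the product of the $h$ projective planes. Its rational points are points of $\PG(2,q)$. Since $\phi_Z$ is birational, there is a rational map from the product of the dual planes to $\bar Z$, which sends a general line to its point on $Z$. Every line $\ell$ of $\PG(2,q)$ is a smooth rational point of this product, so it is the centre of a valuation of the function field with residue field $\F_p$. The centre of this valuation on $\bar Z$ is a rational point incident with $\ell$. (This is the argument of Lang and Nishimura \cite{nish}.)

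So the rational points of $\bar Z$ form a blocking set. It has $q+o(q)$ points, of which $o(q)$ are at infinity. Let $B$ be a minimal blocking set inside it. As $|B|\geq q+1$, the set $B$ contains all but $o(q)$ rational points of $Z$. If $B$ is a line, we are done, so assume that it is not.

Let $s\geq p$ be the largest power of $p$ such that all lines meet $B$ in $1$ mod $s$ points. Call an $(s+1)$-secant {\em short}. By Theorem \ref{short}, some point $P$ of $B$ lies on $(1-o(1))q/s$ secants. Each of these has at least $s$ further points, and at least $2s$ if it is not short. So all but $o(q)$ points of $B$ lie on short secants through $P$. Theorem \ref{short} applies to each of those points with the same $s$. Hence all but $o(q^2)$ pairs of points of $B$ lie on short secants.

Let $q+\kappa$ be the number of affine points of $B$. For every direction $m\notin B$, the $q$ affine lines with that direction satisfy
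\begin{equation}\label{excess}
\sum_\ell(|\ell\cap B|-1)=\kappa.
\end{equation}
Put $\alpha=|U\cap B|/|B|$, which is bounded away from zero. Let $w=1_U-\alpha$, as a function on $B$, and let $w(\ell)$ be its sum over $\ell\cap B$. The sum of $w$ over $B$ is zero, and a point lies on at most $|B|/s$ secants. So
$$\sum_{\ell\text{ secant}}w(\ell)^2\leq|B|^2/s.$$
A secant with slope in $M$ has at most one point of $U$, so $|w(\ell)|\geq\alpha|\ell\cap B|/2$ for such a line. By (\ref{excess}), each direction in $M\setminus B$ contributes at least $\alpha^2s\kappa/4$ to the sum above. We obtain $\kappa=O(q/s^2)$.

By (\ref{excess}) again, a direction $m\notin B$ has at most $\kappa/s$ short secants, containing $O(q/s)$ pairs. So all but $o(q^2)$ pairs of rational points of $Z$ determine one of the $o(q)$ directions in $B$.

Consider the rational map $Z\times Z\dashrightarrow\D$ which takes a pair to its slope. It is defined at all rational pairs that are not on a vertical line. If it were dominant, then outside a bounded proper subvariety its fibres would have $O(q)$ rational points each, contrary to what we just proved. So its image lies in a bounded hypersurface, and the rational points of $Z$ determine only $o(q)$ directions. Taking an undetermined $m\notin B$ in (\ref{excess}), we find $\kappa=0$. By Theorem \ref{few}, the affine part of $B$ is linear.
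\end{proof}

\section{The proof of the main theorem}

For prime fields we will use the following two classical theorems.

\begin{theorem}{\rm (Weil, see \cite{schmidt})}\label{weil}
Let $c_1,\ldots,c_n\in\F_p$ be distinct, where $n=O(1)$. Let $\chi_1,\ldots,\chi_n$ be multiplicative characters and $\psi$ an additive character, not all trivial. Then $\sum_{u}\psi(u)\prod_i\chi_i(u-c_i)=O(\sqrt p)$.
\end{theorem}

\begin{theorem}{\rm (Chebotarev, see \cite{SL})}\label{minors}
If $\zeta$ is a primitive complex $p$-th root of unity, then every square submatrix of $(\zeta^{ab})_{a,b\in\F_p}$ is non-singular.
\end{theorem}

\begin{mtheorem}
For every $h\geq1$ and $\eps>0$ there is a constant $C$ with the following property. Let $p>C$ be prime, $q=p^h$, and let $U$ be a set of $q$ points of $\AG(2,q)$ with $N(U)\leq(1-\eps)q$.
\begin{itemize}
\item[(i)] $U$ is covered by at most $C$ linear sets, each containing at least $q/C$ points of $U$.
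\item[(ii)] If $h=1$, then $U$ is affinely equivalent to a cyclotomic set of index at most $C$.
\end{itemize}
\end{mtheorem}
\begin{proof}
(i) Take $S$ from Lemma \ref{cover}. Passing to a subsequence, we may assume that $S$ has a fixed number of components, and that $|U\cap Z|/q$ converges for each component $Z$. The components with a positive limit are pieces, and they have order one by Lemma \ref{ordertwo}. By Lemma \ref{orderone}, there are linear sets $W_1,\ldots,W_n$, with $n=O(1)$, which cover all but $o(q)$ points of $U$, and each of which contains a positive proportion of $U$.

Suppose that $P\in U$ lies in no $W_i$. For each $i$, choose a polynomial of degree one which vanishes on $W_i$ but not at $P$, and let $g$ be the product of these. The set $T$ of Lemma \ref{key} is not empty, and $|T|=o(q)<\binom{E+h}{h}$. So $\dim V(T)<h$, which contradicts that lemma.

(ii) By (i), $U$ is covered by distinct lines $L_1,\ldots,L_n$, with $n=O(1)$, and the sets $T_i=U\cap L_i$ have density bounded away from zero in $L_i$. If $n=1$, we are done, so let $n\geq2$.

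We first show that all the other lines meet $L_1$ in the same point, possibly at infinity. Let $u$ be an affine coordinate on $L_1$, and write $\E$ for the average over $u$. For $m\in M$, let $g_{j,m}:L_1\to L_j$ be the projection in the direction $m$. For each point $c$ in which $L_1$ meets another of the lines, put
$$F_c(u)=\frac1{|M|}\sum_{m\in M}\ \sum_{j\neq1:\,c\in L_j}1_{T_j}(g_{j,m}(u)).$$
Then $F_c\geq0$, and $\E F_c$ is bounded away from zero. Every line with slope in $M$ has exactly one point of $U$. So, apart from $O(1)$ values of $u$,
\begin{equation}\label{tiling}
1_{T_1}+\sum_cF_c=1+O(1/p).
\end{equation}

If $c$ is affine, then in coordinates centred at $c$ the map $g_{j,m}$ is multiplication by an injective function of $m$. So $F_c$ is a sum of multiplicative convolutions of bounded functions. By Parseval's identity and the Cauchy--Schwarz inequality, $F_c(u)=\sum_\chi a_\chi\chi(u-c)$ for $u\neq c$, with $\sum|a_\chi|=O(1)$. If $c$ is at infinity, the maps $g_{j,m}$ are translations, and $F_c$ has a similar expansion in additive characters.

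Suppose that there are at least two points $c$. Let $F$ be one of the functions $F_c$, and let $G$ be the sum of the others. Theorem \ref{weil} gives $\E(F^aG^b)=\E F^a\,\E G^b+o(1)$ for $a,b\leq2$. By (\ref{tiling}), $F+G$ is close to $0$ or to $1$, so multiplying by it changes $F$, $G$ and $FG$ by $o(1)$ on average. Up to errors $o(1)$, this yields
$$\E F^2=\E F\,(1-\E G),\qquad \E G^2=\E G\,(1-\E F),$$
$$\E F\,\E G=\E F^2\,\E G+\E F\,\E G^2.$$
Hence $\E F+\E G=1+o(1)$. By (\ref{tiling}), this contradicts the density of $T_1$. So the lines are parallel or concurrent.

Suppose that they are parallel. After an affine transformation, $L_i$ is the line $x=b_i$. For a non-trivial additive character $\psi$ and an undetermined slope $m$, we have
$$0=\sum_U\psi(y-mx)=\sum_i\psi(-mb_i)\sum_{T_i}\psi(y).$$
There are more than $n$ such slopes, so all the inner sums vanish by Theorem \ref{minors}. Then $T_1=L_1$, which is impossible for $n\geq2$.

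So the lines pass through an affine point, which we take as the origin. It belongs to $U$, since a line through it with slope in $M$ meets $U$. We may also assume that the vertical direction is not determined. Then $U$ is the graph of a function $f$, and $L_i$ has an equation $y=a_ix$. Let $A_i=\{x\neq0:f(x)=a_ix\}$. For each undetermined slope $m$, the sets $(a_i-m)A_i$ partition $\F_p^*$. So every non-trivial multiplicative character $\chi$ satisfies
\begin{equation}\label{relation}
\sum_i\chi(a_i-m)\sum_{x\in A_i}\chi(x)=0
\end{equation}
for at least $\eps p-1$ values of $m$.

Suppose that there are characters $\chi$, of order tending to infinity, for which the inner sums in (\ref{relation}) are not all zero. Scale these sums to a unit vector, and pass to a subsequence along which it tends to a limit $(v_i)$. By Theorem \ref{weil} and Weyl's criterion, the points $(\chi(a_i-m))_i$, $m\in\F_p$, become equidistributed in the torus $|z_1|=\cdots=|z_n|=1$. The closed subset $\sum v_iz_i=0$ of this torus has measure zero. So (\ref{relation}) holds for only $o(p)$ values of $m$, a contradiction.

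Hence the Fourier expansions of the sets $A_i$ involve only characters of bounded order. The common kernel of these characters has bounded index, and every $A_i$ is a union of its cosets. So $U$ is cyclotomic of bounded index.
\end{proof}

The number of directions of a cyclotomic set in $\AG(2,p)$ is easily found. Let it lie on $n$ lines, let $d$ be its smallest index, and let $S_1,\ldots,S_n$ be the partition of $\Z/d$ given by the sets $A_i$. Let $\tau$ be the probability that independent uniformly random translates of $S_1,\ldots,S_n$ again partition $\Z/d$. Then $\tau\geq d^{1-n}$, and for bounded $d$ Theorem \ref{weil} gives
$$N(U)=(1-\tau)p+O(\sqrt p).$$
By the Main Theorem, the numbers $1-\tau$ are the only limit points of $N(U)/p$ below $1$, and they accumulate only at $1$. The first cases are as follows.

\begin{corollary}\label{spectrum}
Let $\eps>0$ and let $p$ be a sufficiently large prime. A non-collinear set $U$ of $p$ points of $\AG(2,p)$ with $N(U)\leq(7/9-\eps)p$ is equivalent to a cyclotomic set on two lines, of index $d\in\{2,3,4\}$, and $N(U)=p+1-(p-1)/d$. The constant $7/9$ is best possible.
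\end{corollary}
\begin{proof}
By the Main Theorem we may take $U$ to be cyclotomic, with $n\geq2$ and $\tau>2/9$. Let $d_i\geq2$ be the number of distinct translates of $S_i$. Given the other translates, at most one translate of $S_i$ completes a partition. So $\tau\leq1/d_i$, and all $d_i\leq4$.

A non-empty set of period $3$ meets every non-empty set of period $2$ or $4$. So $d\in\{2,3,4\}$. If $n\geq3$, then either $d=n=3$ and $\tau=2/9$, or $d=4$ and $\tau\in\{1/8,3/32\}$. Hence $n=2$.

Now a slope $m\neq a_1,a_2$ is undetermined precisely when $(a_1-m)/(a_2-m)$ lies in the subgroup of index $d$. Together with the vertical direction, this gives $(p-1)/d$ undetermined directions. Finally, the case $d=n=3$ occurs for all $p\equiv1$ mod $3$, and has $N(U)=7p/9+O(\sqrt p)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ball} S. Ball. The number of directions determined by a function over a finite field. {\em J. Combin. Theory Ser. A} {\bf 104} (2003), 341--350.
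\bibitem{BG} S. Ball and A. G\'acs. On the graph of a function over a prime field whose small powers have bounded degree. {\em European J. Combin.} {\bf 30} (2009), 1575--1584.
\bibitem{BH} E. Ballico and A. Hefez. On the Galois group associated to a generically \'etale morphism. {\em Comm. Algebra} {\bf 14} (1986), 899--909.
\bibitem{BMS} M. Blickle, M. Musta\c{t}\u{a} and K.E. Smith. Discreteness and rationality of $F$-thresholds. {\em Michigan Math. J.} {\bf 57} (2008), 43--61.
\bibitem{BBBSS} A. Blokhuis, S. Ball, A.E. Brouwer, L. Storme and T. Sz\H{o}nyi. On the number of slopes of the graph of a function defined on a finite field. {\em J. Combin. Theory Ser. A} {\bf 86} (1999), 187--196.
\bibitem{entin} A. Entin. Monodromy of hyperplane sections of curves and decomposition statistics over finite fields. {\em Int. Math. Res. Not.} (2021), 10409--10441.
\bibitem{gacs} A. G\'acs. On a generalization of R\'edei's theorem. {\em Combinatorica} {\bf 23} (2003), 585--598.
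\bibitem{GLS} A. G\'acs, L. Lov\'asz and T. Sz\H{o}nyi. Directions in $\AG(2,p^2)$. {\em Innov. Incidence Geom.} {\bf 6/7} (2007/08), 189--201.
\bibitem{HM} N.V. Harrach and C. Mengy\'an. Minimal blocking sets in $\PG(2,q)$ arising from a generalized construction of Megyesi. {\em Innov. Incidence Geom.} {\bf 6/7} (2007/08), 211--226.
\bibitem{jou} J.-P. Jouanolou. {\em Th\'eor\`emes de Bertini et applications}. Birkh\"auser, 1983.
\bibitem{LW} S. Lang and A. Weil. Number of points of varieties in finite fields. {\em Amer. J. Math.} {\bf 76} (1954), 819--827.
\bibitem{LS} L. Lov\'asz and A. Schrijver. Remarks on a theorem of R\'edei. {\em Studia Sci. Math. Hungar.} {\bf 16} (1981), 449--454.
\bibitem{nish} H. Nishimura. Some remarks on rational points. {\em Mem. Coll. Sci. Univ. Kyoto Ser. A} {\bf 29} (1955), 189--192.
\bibitem{OT} B. Osserman and M. Trager. Multigraded Cayley--Chow forms. {\em Adv. Math.} {\bf 348} (2019), 583--606.
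\bibitem{PSW} O. Polverino, T. Sz\H{o}nyi and Zs. Weiner. Blocking sets in Galois planes of square order. {\em Acta Sci. Math. (Szeged)} {\bf 65} (1999).
\bibitem{redei} L. R\'edei. {\em Lacunary polynomials over finite fields}. North-Holland, 1973.
\bibitem{schmidt} W.M. Schmidt. {\em Equations over finite fields: an elementary approach}. Lecture Notes in Math. 536, Springer, 1976.
\bibitem{SL} P. Stevenhagen and H.W. Lenstra. Chebotar\"ev and his density theorem. {\em Math. Intelligencer} {\bf 18} (1996), 26--37.
\bibitem{lastcase} P. Sziklai. Functions determining few direction: the final missing case. arXiv:2610.28002.
\bibitem{linearity} P. Sziklai. The linearity conjecture. arXiv:2610.30503.
\bibitem{SV} P. Sziklai and G. Van de Voorde. A small minimal blocking set in $\PG(n,p^t)$, spanning a $(t-1)$-space, is linear. {\em Des. Codes Cryptogr.} {\bf 68} (2013), 25--32.
\bibitem{szonyi} T. Sz\H{o}nyi. Blocking sets in Desarguesian affine and projective planes. {\em Finite Fields Appl.} {\bf 3} (1997), 187--202.
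\bibitem{tao} T. Tao. Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets. {\em Contrib. Discrete Math.} {\bf 10} (2015), 22--98.
\end{thebibliography}

\end{document}
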